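\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Fin}{\mathsf{FinStoch}}
\newcommand{\Stoch}{\mathsf{Stoch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cv}{\mathcal{C}}
\newcommand{\et}{\parallel}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cop}{copy}

\title{Classifying Divergences and Entropies\\ on Categories of Markov Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A divergence on a Markov category, as defined by Perrone, compares parallel channels subadditively with respect to sequential and parallel composition. Perrone asked for a classification of these structures on stochastic matrices and on Markov kernels.

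We show that the divergences on stochastic matrices are exactly those given by one formula, whose parameter is an arbitrary monotone functional on the continuous convex functions on an interval. No regularity is assumed. The same formula describes the lower semicontinuous divergences on Markov kernels, and these are in bijection with their finite counterparts. Without semicontinuity, Markov kernels carry a proper class of divergences.

We also determine which Csisz\'ar divergences qualify. Among their monotone transforms, the only ones that qualify and vanish to first order on the diagonal are, apart from degenerate cases, subadditive functions of a single R\'enyi divergence. Finally, we characterize the entropies that come from divergences. The Tsallis entropy does so precisely for orders in $[1,2]$, by means of an explicit deformation of the total variation distance.
\end{abstract}

\tableofcontents

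\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Markov categories~\cite{fritz} describe how noisy channels can be wired together. Perrone~\cite{perrone} made this description quantitative by equipping them with \emph{divergences}, and derived from each divergence a mutual information and an entropy. His main structural theorem restates the axioms of a divergence in terms of data processing and a chain rule. With it he showed that relative entropy, the R\'enyi divergences and total variation are divergences on the category $\Fin$ of stochastic matrices and on the category $\Stoch$ of Markov kernels, and that the Tsallis divergence of order two is not. He left open the classification of all divergences on these two categories \cite[Section~2.3]{perrone}.

That theorem tests a given candidate. In this work we give a construction that produces every divergence. A pair of channels $K=(f,g)$ can be read as a device known to be either $f$ or $g$. Using it once before taking a decision turns the value function $\phi$ of the decision problem into
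\[
 T_K\phi\,(a,b)=\max_x\sum_y\phi\big(a\,f(y|x),\,b\,g(y|x)\big),
\]
where $a$ and $b$ are the prior weights of the two hypotheses. Our main result, Theorem~\ref{main}, says that the divergences on $\Fin$ are exactly the functions
\[
 D(f\et g)=\sup_\phi\big(V(T_K\phi)-V(\phi)\big),
\]
where $V$ is \emph{any} monotone functional. The lower semicontinuous divergences on $\Stoch$ are obtained by taking $V$ lower semicontinuous. Among them, those given by a supremum over inputs are exactly the functions
\[
 D(f\et g)=\inf\{t\ge0: T_K\Phi_s\le\Phi_{s+t}\text{ for all }s\ge0\},
\]
where $(\Phi_s)$ is \emph{any} increasing family of value functions. If $s$ is interpreted as wealth, this is the least payment that always compensates a decision maker for giving up the device. On $\Stoch$ some restriction is unavoidable: no set of parameters can list all of its divergences (Theorem~\ref{proper}).

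For the families met in practice we obtain explicit answers (Theorems~\ref{renyi} and~\ref{csiszar}). We also classify the resulting entropies (Theorem~\ref{entropies}), and settle the question of \cite[Section~4.2.3]{perrone} on Tsallis entropies for every order (Theorem~\ref{tsallis}).

\paragraph{Previous work on composable divergences.}
Besides~\cite{perrone}, the closest work comes from program verification. Barthe and Olmedo~\cite{barthe} proved the composition inequality for total variation, relative entropy and the Hellinger distance. Sato and Katsumata \cite[Proposition~1]{sato} gave a sufficient condition for Csisz\'ar divergences, which Theorem~\ref{csiszar} extends to a necessary and sufficient one. Individual enrichments have been axiomatized diagrammatically in~\cite{lobbia,sarkis}. The behavior on \emph{independent} products is better understood. Additive divergences are classified, under a finiteness condition, in~\cite{mpst}, and Csisz\'ar divergences with an exact product formula in~\cite{cruz}. Subadditivity of monotone transforms of Csisz\'ar divergences is studied in~\cite{abin}. Our setting differs because the second channel may depend on the output of the first.

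Several of our tools are classical. The operators $T_K$ are the Bellman operators of sequential experimentation~\cite{degroot}. Lemma~\ref{random} is a version of the randomization criterion of Blackwell and Le~Cam~\cite{blackwell,lecam}, which has been extended to channels in~\cite{gour,jencova}. Lemma~\ref{orbit} imitates Birkhoff's construction of a function with dense translates~\cite{birkhoff}. Recovering a distance from the increments of a function is the idea behind Lawvere's metric Yoneda embedding~\cite{lawvere}. Measuring information by its price is common in economics, see for example~\cite{cgs}.

\paragraph{Outline of this work.}
Section~\ref{background} fixes the terminology. In Section~\ref{operators} we show that $T_K$ is a complete invariant of a finite pair of channels, and that it is enough to evaluate it on one universal function. Section~\ref{classification} contains the classification. In Section~\ref{particular} we treat Csisz\'ar divergences and their transforms, and in Section~\ref{randomness} we turn to entropy.

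\section{Background: divergences and pairs of channels}\label{background}

The objects of $\Stoch$ are measurable spaces and its morphisms, or \emph{channels}, are Markov kernels. The full subcategory of finite discrete spaces is $\Fin$. We take all spaces to be nonempty, since there is only one channel out of the empty space. A \emph{source} is a channel out of the one-point space $I$, that is, a probability measure. We write $f_x$ for the measure $f(\cdot|x)$.

A \emph{pair} $K=(f,g):X\to Y$ consists of two parallel channels, and its \emph{columns} are the pairs of sources $K_x=(f_x,g_x)$. It is \emph{finite} if it lies in $\Fin$, and \emph{trivial} if $f=g$. Pairs are composed and tensored componentwise, and a single channel is regarded as a trivial pair.

\begin{definition}[\cite{perrone}]
A \emph{divergence} on $\Fin$ or $\Stoch$ assigns to each pair $K=(f,g)$ a number $D(K)=D(f\et g)\in[0,\infty]$, which is zero for trivial pairs and satisfies
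\[
 D(L\circ K)\le D(K)+D(L),\qquad D(K\otimes L)\le D(K)+D(L).
\]
\end{definition}

We call $D$ \emph{pointwise} if $D(K)=\sup_xD(K_x)$. We call it \emph{lower semicontinuous} (\emph{lsc}) if it is so on each set of pairs $X\to Y$, for the coarsest topology making all the numbers $f(A|x)$ and $g(A|x)$ continuous. For finite pairs this is the usual topology.

By \cite[Section~2.2]{perrone}, a $[0,\infty]$-valued function on pairs of finite sources, vanishing on the trivial ones, defines a pointwise divergence on $\Fin$ if and only if it satisfies the data processing inequality and the \emph{chain rule}
\begin{equation}\label{chain}
 D(fp\et gq)\le D(p\et q)+\max_xD(f_x\et g_x).
\end{equation}
Here $fp\,(x,y)=p(x)f(y|x)$ is the joint source.

\paragraph{Simulation.}
We say that $L$ \emph{simulates} $K$, and write $K\preceq L$, if
\[
 K=d\circ(L\otimes\id_M)\circ c
\]
for an object $M$ and channels $c,d$ of the category under consideration. This is a preorder, and $K\preceq L$ implies $D(K)\le D(L)$ for every divergence.

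A \emph{finite piece} of $K:X\to Y$ is a finite pair $K_0:X_0\to P$ obtained by restricting the input to a finite set $X_0\subseteq X$, and recording only the cell of a finite measurable partition $P$ of $Y$ in which the output lies. Finite pieces are simulated by $K$, and are directed by inclusion and refinement.

\section{Value operators}\label{operators}

Let $\Cv$ be the set of continuous, convex, positively homogeneous functions $\phi:[0,\infty)^2\to\R$. They are subadditive, and they correspond to the continuous convex functions on the segment $a+b=1$. We give $\Cv$ the pointwise order and the uniform norm on this segment. With $e(a,b)=a+b$, the bound $\|\phi-\psi\|\le\eps$ means $|\phi-\psi|\le\eps e$.

\begin{definition}
The \emph{value operator} of a finite pair $K=(f,g)$ is given, for $\phi\in\Cv$, by
\[
 T_K\phi\,(a,b)\coloneqq\max_x\sum_y\phi\big(a\,f(y|x),\,b\,g(y|x)\big).
\]
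For a pair in $\Stoch$ we set $T_K\phi\coloneqq\sup T_{K_0}\phi$, over all finite pieces $K_0$.
\end{definition}

By subadditivity $T_{K_0}\phi$ increases with $K_0$, so the two definitions agree on finite pairs. For the same reason,
\begin{equation}\label{sandwich}
 \phi(a,b)\le T_K\phi\,(a,b)\le\phi(a,0)+\phi(0,b).
\end{equation}
The function $T_K\phi$ is homogeneous and convex. It is therefore continuous inside the segment, and \eqref{sandwich} gives continuity at the endpoints. So $T_K\phi\in\Cv$, and by Dini's theorem $T_{K_0}\phi\to T_K\phi$ in norm.

The operator $T_K$ is monotone, and $T_K(\phi+\ell)=T_K\phi+\ell$ for linear $\ell$. Hence it is nonexpansive. It also commutes with the rescalings
\[
 \Lambda_R\phi\,(a,b)\coloneqq\phi(a/R,\,Rb),\qquad R>0.
\]
We write $T_K\le T_L$ if $T_K\phi\le T_L\phi$ for all $\phi\in\Cv$.

\subsection{Sequential, parallel and adaptive composition}

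\begin{proposition}\label{comp}
\begin{enumerate}
\item Trivial pairs have the identity as value operator. For pairs in $\Stoch$ we have $T_{L\circ K}\le T_KT_L$ and $T_{K\otimes L}\le T_KT_L$. In particular, $K\preceq L$ implies $T_K\le T_L$.
\item For any finite pairs $K$ and $L$ there is a finite pair $K*L$ such that $T_{K*L}=T_KT_L$, and $D(K*L)\le D(K)+D(L)$ for every divergence $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The first claim is homogeneity. For $L\circ K$, passing to finite pieces lets us assume that $K=(p,q)$ is a pair of sources on $Y$, and that $L=(f,g):Y\to Z$ has finite codomain. Partition $Y$ into finitely many measurable cells $Y_i$ on which all the functions $f(z|\cdot)$ and $g(z|\cdot)$ vary by at most $\delta$, and pick $y_i\in Y_i$. By subadditivity,
\begin{multline*}
 \sum_z\phi\Big(a\sum_ip(Y_i)f(z|y_i),\;b\sum_iq(Y_i)g(z|y_i)\Big)\\
 \le\sum_iT_L\phi\,\big(a\,p(Y_i),\,b\,q(Y_i)\big)\le T_KT_L\phi\,(a,b).
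\end{multline*}
As $\delta\to0$, the left side tends to $T_{L\circ K}\phi\,(a,b)$.

Next, $T_{K\otimes\id}\le T_K$, because at an input $(x,m)$ a partition of the output space can be replaced by its section at $m$. Likewise $T_{\id\otimes L}\le T_L$. Now use $K\otimes L=(\id\otimes L)\circ(K\otimes\id)$.

(ii) For channels $f:X\to Y$ and $f':X'\to Y'$, let $f*f'$ take as input a point $x$ and a function $\sigma:Y\to X'$, and put
\begin{equation}\label{star}
 f*f'\,(y,y'|x,\sigma)\coloneqq f(y|x)\,f'(y'|\sigma(y)).
\end{equation}
Define $K*L$ componentwise. Maximizing over $\sigma$ means maximizing separately for each $y$, so $T_{K*L}=T_KT_L$. Moreover $K*L=(\id\otimes L)\circ c\circ(K\otimes\id)$, where $c$ is the function $(y,\sigma)\mapsto(y,\sigma(y))$. This gives the inequality.
\end{proof}

\subsection{Comparison through a single function}

Let $\Cv_0\subseteq\Cv$ consist of the functions vanishing on both axes.

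\begin{theorem}\label{universal}
There is a function $\phi_*\in\Cv_0$ with the following properties.
\begin{enumerate}
\item For finite pairs, the conditions $K\preceq L$, $T_K\le T_L$ and $T_K\phi_*\le T_L\phi_*$ are equivalent.
\item If $K$ and $L_n$ are finite pairs with $T_K\phi_*\le T_{L_n}\phi_*+e/n$ for all $n$, then there are pairs $K_n\preceq L_n$ converging to $K$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. For a finite set $Y$ and $w\in[-1,1]^{Y\times\{0,1\}}$, put $\phi_w(a,b)\coloneqq\max_y(aw_{y,0}+bw_{y,1})$.

\begin{lemma}\label{random}
Let $K:X\to Y$ and $L:X'\to Y'$ be finite pairs, and let $\eps\ge0$. Suppose that $T_K\phi_w(1,1)\le T_L\phi_w(1,1)+\eps$ for all $w$. Then $L$ simulates a pair $X\to Y$ whose columns are within $\ell^1$-distance $\eps$ of those of $K$.
\end{lemma}

\begin{proof}
Let $\Pi\subseteq\R^{Y\times\{0,1\}}$ be the convex hull of the points $\tau\circ L_{x'}$, where $x'\in X'$ and $\tau:Y'\to Y$ is a function. Its support function at $w$ is $T_L\phi_w(1,1)$, while $\langle w,K_x\rangle\le T_K\phi_w(1,1)$. By the duality between $\ell^1$ and $\ell^\infty$, each $K_x$ is within distance $\eps$ of a point of $\Pi$. Write this point as an average over a distribution $\mu_x$ of $(x',\tau)$. On input $x$, the simulation samples $(x',\tau)$ from $\mu_x$, stores $\tau$ in $M$, runs $L$ on $x'$, and applies $\tau$.
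\end{proof}

\begin{lemma}\label{orbit}
There is $\phi_*\in\Cv_0$ such that $\{\Lambda_R\phi_*:R>0\}$ is dense in $\Cv_0$.
\end{lemma}

\begin{proof}
Choose piecewise linear functions $\psi_1,\psi_2,\ldots\in\Cv_0$ such that every tail of the sequence is dense. There are constants $1\le C_1\le C_2\le\cdots$ with $|\psi_n(a,b)|\le C_n\min(a,b)$, so that $\|\Lambda_R\psi_n\|\le C_n\min(R,1/R)$. Set $R_0=1$, $R_n=2^nC_nR_{n-1}$, and
\[
 \phi_*\coloneqq\sum_{n\ge1}\Lambda_{1/R_n}\psi_n .
\]
The $n$-th term has norm at most $2^{-n}$, so $\phi_*\in\Cv_0$. Density follows from
\[
 \|\Lambda_{R_m}\phi_*-\psi_m\|\le\sum_{n<m}C_n\frac{R_n}{R_m}+\sum_{n>m}C_n\frac{R_m}{R_n}\le(m-1)2^{-m}+2^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Let $Y$ be the codomain of $K$, and let $\eps>0$. Subtracting from each $\phi_w$ the linear function that agrees with it on the axes gives a compact subset of $\Cv_0$. By Lemma~\ref{orbit}, this subset is covered by $\eps$-balls around functions $\Lambda_R\phi_*$, with $R$ in a finite set $\mathcal R$ depending only on $Y$ and $\eps$.

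Suppose that $T_K\phi_*\le T_L\phi_*+\delta e$ with $\delta\ge0$. Value operators are nonexpansive, and commute with rescaling and with adding linear functions. So for every $w$,
\[
 T_K\phi_w(1,1)-T_L\phi_w(1,1)\le4\eps+\delta\max_{R\in\mathcal R}(R+1/R).
\]
Since $\eps$ is arbitrary, Lemma~\ref{random} gives (ii). For $\delta=0$ it gives $K\preceq L$. The other implications in (i) follow from Proposition~\ref{comp}.
\end{proof}

\section{The classification of divergences}\label{classification}

\begin{definition}
A \emph{potential} is a monotone function $V:\Cv\to[0,\infty]$. It is \emph{maxitive} if $V(\max(\phi,\psi))=\max(V(\phi),V(\psi))$. With $\sup\varnothing=0$, we set
\[
 D_V(K)\coloneqq\sup_{V(\phi)<\infty}\big(V(T_K\phi)-V(\phi)\big).
\]
A \emph{scale} is a nondecreasing family $(\Phi_s)_{s\ge0}$ in $\Cv$. With $\inf\varnothing=\infty$, we set
\[
 D_\Phi(K)\coloneqq\inf\{t\ge0:T_K\Phi_s\le\Phi_{s+t}\text{ for all }s\ge0\}.
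\]
\end{definition}

Equivalently, $D_V(K)$ is the least $t\in[0,\infty]$ such that $V(T_K\phi)\le V(\phi)+t$ for all $\phi$.

\begin{theorem}\label{main}
\begin{enumerate}
\item The divergences on $\Fin$ are exactly the functions $D_V$, for $V$ a potential. The pointwise ones are exactly those obtained from maxitive potentials.
\item On both $\Stoch$ and $\Fin$, the lsc divergences are exactly the functions $D_V$, for $V$ an lsc potential. Restriction from $\Stoch$ to $\Fin$ is a bijection between them.
\item On both categories, the pointwise lsc divergences are exactly the functions $D_\Phi$, for $\Phi$ a scale.
\end{enumerate}
\end{theorem}

For instance, the scale $\Phi_s=-\exp(-(1-\alpha)s)\,a^\alpha b^{1-\alpha}$ gives the R\'enyi divergence of order $\alpha\in(0,1)$. The scale $\Phi_s=(a-b)_++sa$ gives the total variation distance $d_T$, because
\[
 \sum_y\big(ap(y)-bq(y)\big)_+\le(a-b)_++\min(a,b)\,d_T(p,q),
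\]
with equality at $a=b$.

\subsection{Finite alphabets}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
For any potential,
\[
 V(T_KT_L\phi)\le V(\phi)+D_V(K)+D_V(L).
\]
So by Proposition~\ref{comp}(i), $D_V$ is a divergence, even on $\Stoch$. For finite pairs $T_K\phi=\max_xT_{K_x}\phi$, so $D_V$ is pointwise on $\Fin$ when $V$ is maxitive.

Conversely, let $D$ be a divergence on $\Fin$. Define the potential
\begin{equation}\label{canonical}
 V(\psi)\coloneqq\inf\{D(L):L\text{ finite},\ \psi\le T_L\phi_*\}.
\end{equation}
If $\psi\le T_L\phi_*$, then $T_K\psi\le T_{K*L}\phi_*$. Therefore Proposition~\ref{comp}(ii) gives
\begin{equation}\label{increment}
 V(T_K\psi)\le V(\psi)+D(K),
\end{equation}
that is, $D_V\le D$. On the other hand $V(\phi_*)=0$, and $V(T_K\phi_*)=D(K)$ by Theorem~\ref{universal}(i). Hence $D_V=D$.

Suppose that $D$ is pointwise. Given $L$ and $L'$, form the pair having all their columns, on the disjoint union of their output alphabets. Its value operator is $\max(T_L,T_{L'})$ and its divergence is $\max(D(L),D(L'))$. So $V$ is maxitive.
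\end{proof}

Different potentials can give the same divergence, and \eqref{canonical} is a distinguished choice. There is also a description without redundancy. By Proposition~\ref{comp}, the value operators of finite pairs form an ordered monoid $\mathcal T$ under composition.

\begin{corollary}
The formula $D(K)=\ell(T_K)$ is a bijection between divergences on $\Fin$ and monotone subadditive functions $\ell:\mathcal T\to[0,\infty]$ with $\ell(\id)=0$.
\end{corollary}

\begin{proof}
Each such $\ell$ gives a divergence by Proposition~\ref{comp}(i). Given $D$, the function $\ell$ is well defined and monotone by Theorem~\ref{universal}(i), and subadditive by Proposition~\ref{comp}(ii).
\end{proof}

\subsection{Measurable alphabets}

\begin{lemma}\label{pieces}
An lsc divergence on $\Stoch$ satisfies $D(K)=\sup D(K_0)$, over all finite pieces $K_0$ of $K$.
\end{lemma}

\begin{proof}
We have $D(K_0)\le D(K)$ since $K_0\preceq K$. Let $K=(f,g):X\to Y$, and let $K_0:X_0\to P$ be a piece with nonempty cells. The map $v(x)=(f(A|x),g(A|x))_{A\in P}$ is measurable. So there is a measurable function $r:X\to X_0$ with $v(r(x))=v(x)$ for $x\in X_0$: take it constant on each level set of $v$ that meets $X_0$, and constant on the rest of $X$. Let $j:P\to Y$ choose a point in each cell.

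The pair $j\circ K_0\circ r$ agrees with $K$ on inputs in $X_0$ and on unions of cells of $P$. These pairs thus form a net converging to $K$, and each has divergence at most $D(K_0)$. Lower semicontinuity concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $V$ be an lsc potential, let $K^i\to K$ be a convergent net, and fix $\phi$ and $\eps>0$. Choose a finite piece with $T_{K_0}\phi\ge T_K\phi-\eps e$. The corresponding pieces of $K^i$ converge to $K_0$, and $\phi$ is uniformly continuous on $[0,1]^2$. So eventually $T_{K^i}\phi\ge T_K\phi-2\eps e$, and
\[
 \liminf_iV(T_{K^i}\phi)\ge\sup_{\eps>0}V(T_K\phi-2\eps e)=V(T_K\phi).
\]
Thus $D_V$ is a supremum of lsc functions, hence lsc.

Conversely, let $D$ be an lsc divergence on $\Fin$. With $V$ as in \eqref{canonical}, put
\[
 \bar V(\psi)\coloneqq\sup_{\eps>0}V(\psi-\eps e).
\]
This potential is lsc, since $\|\psi'-\psi\|\le\eps/2$ implies $\bar V(\psi')\ge V(\psi-\eps e)$. It vanishes at $\phi_*$. It also satisfies \eqref{increment} for finite $K$, because $T_K$ commutes with subtracting $\eps e$.

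To get $D_{\bar V}=D$ on $\Fin$, it remains to show that $D(K)\le\bar V(T_K\phi_*)$ when the right side is finite. Choose finite pairs $L_n$ with
\[
 T_K\phi_*-e/n\le T_{L_n}\phi_*,\qquad D(L_n)\le\bar V(T_K\phi_*)+1/n .
\]
Theorem~\ref{universal}(ii) gives pairs $K_n\preceq L_n$ converging to $K$. Hence
\[
 D(K)\le\liminf_nD(K_n)\le\bar V(T_K\phi_*).
\]

So $D_{\bar V}$ is an lsc divergence on $\Stoch$ extending $D$. By Lemma~\ref{pieces} it is the only one. This proves all the claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
If $T_K\Phi_s\le\Phi_{s+t}$ and $T_L\Phi_s\le\Phi_{s+t'}$ for all $s$, then $T_KT_L\Phi_s\le\Phi_{s+t+t'}$. So $D_\Phi$ is a divergence. We have $D_\Phi(K)\le t$ if and only if $T_K\Phi_s\le\Phi_{s+t'}$ for all $s\ge0$ and $t'>t$. This condition can be checked column by column. It is also closed, since $T_K\phi\,(a,b)$ is a supremum of continuous functions of $K$. Hence $D_\Phi$ is pointwise and lsc.

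Conversely, let $D$ be pointwise and lsc, and write $D=D_{\bar V}$ as above. Then $V$ is maxitive, and so is $\bar V$. For $s\ge0$, the set $\{\psi:\bar V(\psi)\le s\}$ is therefore closed, directed, and contains $\phi_*$. Its elements are nonpositive, because $T_L\phi_*\le0$ by \eqref{sandwich}. Its pointwise supremum $\Phi_s$ is convex and lies between $\phi_*$ and $0$, so it belongs to $\Cv$. By Dini's theorem $\Phi_s$ belongs to the set itself. Thus
\[
 \bar V(\psi)\le s\iff\psi\le\Phi_s .
\]
It follows that $\bar V(T_K\psi)\le\bar V(\psi)+t$ for all $\psi$ exactly when $T_K\Phi_s\le\Phi_{s+t}$ for all $s$. So $D=D_\Phi$.
\end{proof}

\subsection{What happens without semicontinuity}

One might hope to describe all divergences on $\Stoch$ by allowing more general parameters. This cannot be done.

\begin{theorem}\label{proper}
There is a family of pairwise distinct divergences on $\Stoch$ indexed by all the ordinals.
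\end{theorem}

We construct many inequivalent pairs. Fix a non-Borel set $W\subseteq(0,1)$, and let $\N=\{0,1,\dots\}$. For an infinite cardinal $\kappa$, let
\[
 X_\kappa\coloneqq\{(t,\omega)\in(0,1)\times\N^\kappa:\omega\text{ takes each value }n\ne1_W(t)\text{ at most once}\},
\]
with the $\sigma$-algebra generated by the coordinates. Define $K^\kappa=(f,g):X_\kappa\to\{0,1\}$ by $f(1|t,\omega)=2t-t^2$ and $g(1|t,\omega)=t$.

\begin{lemma}\label{large}
If $\nu>|X_\kappa|$, then $K^\nu$ does not simulate $K^\kappa$.
\end{lemma}

\begin{proof}
First, the set $\{(t,\omega)\in X_\kappa:t\in W\}$ is not measurable. Otherwise it would be the preimage of a Borel set $A\subseteq(0,1)\times\N^J$, for some countable $J\subseteq\kappa$. Fix an injection $\omega^0:J\to\{2,3,\dots\}$. For each $t$, extending $\omega^0$ by the constant $1_W(t)$ gives a point of $X_\kappa$. So $W=\{t:(t,\omega^0)\in A\}$ would be Borel.

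Suppose now that $K^\kappa=d\circ(K^\nu\otimes\id_M)\circ c$. Fix $x=(t,\omega)\in X_\kappa$, and denote points of $X_\nu\times M$ by $(s,\omega',m)$. Computing $f(1|x)-(2-2t)g(1|x)$ from both sides gives
\[
 t^2=\int\Big(d(1|1,m)\,(2ts-s^2)+d(1|0,m)\,(1-s)(2t-1-s)\Big)\,dc_x .
\]
The integrand is at most the largest of the numbers
\[
 0,\qquad t^2-(s-t)^2,\qquad(1-s)(2t-1-s),\qquad2t-1 .
\]
The third is at most $\max(0,2t-1)<t^2$. So the integrand is at most $t^2$, strictly if $s\ne t$. Therefore $s=t$ holds $c_x$-almost surely.

For each $n\ne1_W(t)$, the events $\{s=t,\ \omega'_i=n\}$, with $i<\nu$, are pairwise disjoint. Only countably many have positive probability. Hence $c_x(\omega'_i=1_W(t))=1$ for all but countably many $i$. As $\nu>|X_\kappa|$, some index $i$ works for every $x$. The measurable function $x\mapsto c_x(\omega'_i=1)$ is then the indicator of $\{t\in W\}$, a contradiction.
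\end{proof}

\begin{proof}[Proof of Theorem~\ref{proper}]
Let $D^\kappa$ be $0$ on trivial pairs, $1$ on nontrivial pairs simulated by $K^\kappa$, and $2$ on all other pairs. It is monotone under simulation. The axioms of a divergence hold when both pairs are nontrivial, since then the right side is at least $2$. When one of them is trivial, the composite or tensor product is simulated by the other. So $D^\kappa$ is a divergence.

By Lemma~\ref{large}, $D^\kappa(K^\kappa)=1$ and $D^\nu(K^\kappa)=2$ whenever $\nu>|X_\kappa|$. Choose cardinals by transfinite recursion, each larger than the spaces attached to all the earlier ones.
\end{proof}

\section{Particular divergences}\label{particular}

Let $h:(0,\infty)\to\R$ be convex, with $h(1)=0$. Its \emph{Csisz\'ar divergence} is
\[
 S_h(p\et q)\coloneqq\sum_xq(x)\,h\big(p(x)/q(x)\big),
\]
with the usual limiting values for zero probabilities. It is nonnegative, lsc, and satisfies data processing~\cite{liese}. It is unchanged by adding to $h$ a multiple of $u-1$.

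For $\lambda\in\R$, consider
\[
 \eta_\lambda(u)\coloneqq\frac{u^\lambda-1-\lambda(u-1)}{\lambda(\lambda-1)},\qquad
 R_\lambda(p\et q)\coloneqq\frac{\ln\sum_xp(x)^\lambda q(x)^{1-\lambda}}{\lambda(\lambda-1)}.
\]
At the two exceptional orders we set $\eta_0(u)=u-1-\ln u$, $\eta_1(u)=u\ln u-u+1$, and $R_\lambda=S_{\eta_\lambda}$. Up to a positive factor and an exchange of the arguments, $S_{\eta_\lambda}$ is a Tsallis divergence and $R_\lambda$ is a R\'enyi divergence. We follow the support conventions of~\cite{erven}, so that no absolute continuity is imposed for $0<\lambda<1$. For $\lambda\ne0,1$,
\begin{equation}\label{SR}
 S_{\eta_\lambda}=\frac{\exp\big(\lambda(\lambda-1)R_\lambda\big)-1}{\lambda(\lambda-1)} .
\end{equation}

Call a pair of finite sources \emph{positive} if all its probabilities are positive. An example is the coin $B_\eps=\big((\frac{1+\eps}2,\frac{1-\eps}2),(\frac12,\frac12)\big)$, for $0<\eps<1$.

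\subsection{Rigidity of the R\'enyi divergences}

\begin{theorem}\label{renyi}
Let $D=G\circ S_h$, where $G:[0,\infty]\to[0,\infty]$ is nondecreasing and $G(0)=0$. Suppose that $D$ does not vanish on all positive pairs, and that $D(B_\eps)=o(\eps)$ as $\eps\to0$. Then $D$ defines a pointwise divergence on $\Fin$ if and only if
\[
 D=N\circ R_\lambda
\]
for some $\lambda\in\R$ and some nondecreasing subadditive $N$ with $N(0)=0$. In that case $h=c\,\eta_\lambda$ with $c>0$, up to a multiple of $u-1$.
\end{theorem}

No smoothness of $h$ or continuity of $G$ is assumed. Total variation shows that $o(\eps)$ cannot be weakened to $O(\eps)$.

We need some notation. For a positive pair $F=(r,s)$ and $t>0$, put
\[
 J_F(t)\coloneqq\sum_ys(y)\,h\big(t\,r(y)/s(y)\big)-h(t).
\]
This is nonnegative by Jensen's inequality, and $J_F(1)=S_h(F)$. When $S_h(F)>0$ we write $\rho_F\coloneqq J_F/S_h(F)$. For $0<\theta\le1$, the \emph{dilution} $F^\theta$ outputs a blank letter with probability $1-\theta$ and runs $F$ otherwise. It satisfies $J_{F^\theta}=\theta J_F$.

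Let $(p,q)$ be a positive pair on $X$, let $F_x$ be positive pairs, and let $0<c\le\min_xS_h(F_x)$. Dilute each $F_x$ until its Csisz\'ar divergence is $c$, and use the results as the columns of a pair $(f,g)$, padding with zeros. Then
\begin{equation}\label{joint}
 S_h(fp\et gq)=S_h(p\et q)+c\sum_xq(x)\,\rho_{F_x}\big(p(x)/q(x)\big).
\end{equation}

\begin{lemma}\label{vanish}
A divergence on $\Fin$ that vanishes on one nontrivial pair of sources $F$ vanishes on all positive pairs.
\end{lemma}

\begin{proof}
By the law of large numbers, $F^{\otimes n}$ admits tests whose two error probabilities $\alpha_n,\beta_n$ tend to zero. Let $(p,q)$ be positive. The solutions of
\[
 (1-\alpha_n)p'+\alpha_nq'=p,\qquad\beta_np'+(1-\beta_n)q'=q
\]
have total mass one and tend to $p$ and $q$. So they are probability vectors for large $n$, and then $(p,q)\preceq F^{\otimes n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{renyi}]
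The divergence $R_\lambda$ satisfies data processing and \eqref{chain}. For $\lambda=0,1$ the latter follows from the chain rule for relative entropy, and otherwise from summing first over $y$ in the definition, as in \cite[Section~2.3.2]{perrone}. Both properties pass to $N\circ R_\lambda$.

Conversely, suppose that $D$ is a divergence. By Lemma~\ref{vanish}, every nontrivial positive pair $F$ has $D(F)>0$, and hence $S_h(F)>0$.

We first show that $h$ is differentiable at $1$. Otherwise $S_h(B_\eps)\ge\gamma\eps$ for some $\gamma>0$, so that $G(t)=o(t)$ as $t\to0$. Keeping the first nonblank letter shows that $(F^{1/n})^{\otimes n}$ simulates $F^\theta$ with $\theta=1-(1-1/n)^n\ge1/2$, and hence simulates $F^{1/2}$. Then $D(F^{1/2})\le n\,G(S_h(F)/n)\to0$, a contradiction. We may thus assume that $h'(1)=0$.

Since $J_F+h$ is convex, $\rho_F$ has one-sided derivatives at $1$, and $\rho_F'(1-)\le\rho_F'(1+)$. We claim that for all nontrivial positive pairs $F$ and $F'$,
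\begin{equation}\label{slopes}
 \rho_F'(1+)\le\rho_{F'}'(1-).
\end{equation}
Suppose not. Then there is $\gamma>0$ such that for small $\eps$,
\[
 \tfrac12\rho_F(1+\eps)+\tfrac12\rho_{F'}(1-\eps)\ge1+\gamma\eps .
\]
Both $S_h(B_\eps)$ and $D(B_\eps)$ are positive and tend to zero. So we can fix $0<c_1<c_2\le\min(S_h(F),S_h(F'))$ with $G(c_1)<G(c_2)<\infty$. Apply \eqref{joint} and \eqref{chain} to $B_\eps$, followed by a dilution of $F$ after the first letter and of $F'$ after the second. This gives
\[
 G(c+c_1\gamma\eps)\le G(c)+D(B_\eps)\qquad\text{for all }c\in[c_1,c_2].
\]
Iterating $O(1/\eps)$ times from $c=c_1$ yields $G(c_2)\le G(c_1)+o(1)$. This contradiction proves \eqref{slopes}.

It follows that all the functions $\rho_F$ are differentiable at $1$, with a common derivative $\lambda$. Given $u<1<v$, let $F$ be the two-letter pair with likelihood ratios $u$ and $v$. Its second source has weights proportional to $v-1$ and $1-u$. A sum of convex functions is differentiable only where each summand is, so $h$ is differentiable at $u$ and $v$. The equation $J_F'(1)=\lambda J_F(1)$ now reads
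\[
 \frac{uh'(u)-\lambda h(u)}{u-1}=\frac{vh'(v)-\lambda h(v)}{v-1}.
\]
Hence $uh'(u)-\lambda h(u)=c(u-1)$ on $(0,\infty)$ for a constant $c$. The unique solution with $h(1)=0$ is $c\,\eta_\lambda$, and $c>0$ because $S_h(F)>0$.

By \eqref{SR}, $D=N\circ R_\lambda$ with $N$ nondecreasing and $N(0)=0$. Finally, $R_\lambda$ is additive on tensor products and takes every value in $[0,\infty]$, so $N$ is subadditive.
\end{proof}

\subsection{Csisz\'ar divergences}

Call $h$ \emph{admissible} if $S_h$ defines a pointwise divergence on $\Fin$. By Theorem~\ref{main}(ii) and Lemma~\ref{pieces}, it then defines one on $\Stoch$ too, by taking suprema over inputs and finite partitions.

\begin{theorem}\label{csiszar}
\begin{enumerate}
\item The function $h$ is admissible if and only if there are $\lambda\in[0,1]$ and a function $m:(0,\infty)\to\R$ such that for all $t,u>0$,
\begin{equation}\label{criterion}
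 h(tu)\le h(t)+(\lambda t+1-\lambda)\,h(u)+m(t)(u-1).
\end{equation}
\item If $h$ is differentiable at $1$, it is admissible if and only if $S_h=c\,S_{\eta_\lambda}$ with $c\ge0$ and $\lambda\in[0,1]$.
\item Suppose that $h'(1)=0$ and that $S_h$ is bounded. If $h(u)=O((u-1)^2)$ as $u\to1$, then $h+A|u-1|$ is admissible for all sufficiently large $A$. Otherwise it is admissible for no $A\ge0$.
\end{enumerate}
\end{theorem}

In the additive case, the sufficient condition of Sato and Katsumata amounts to \eqref{criterion} with $m$ a linear combination of $h(t)$ and $t-1$. The Jensen--Shannon divergence illustrates the other two parts. It is subadditive on products~\cite{abin}, but by (ii) it is not a divergence on $\Fin$. By (iii) it becomes one after adding a large multiple of $d_T$.

\begin{proof}
(i) Assume \eqref{criterion}. If all entries are positive, put $t=p(x)/q(x)$ and $u=f(y|x)/g(y|x)$, and sum with weights $q(x)g(y|x)$. The last term cancels, leaving
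\[
 S_h(fp\et gq)\le S_h(p\et q)+\sum_x\big(\lambda p(x)+(1-\lambda)q(x)\big)S_h(f_x\et g_x).
\]
This implies \eqref{chain}. In general, mix each of $p,q,f_x,g_x$ with a fraction $\delta$ of the uniform distribution. This does not increase the right side of \eqref{chain}, by data processing. Let $\delta\to0$ and use lower semicontinuity on the left side.

For the converse we use the following observation. Suppose that $k:(0,\infty)\to\R$ has $k(1)=0$, and that $\sum_xq(x)k(p(x)/q(x))\le0$ for all positive two-letter pairs. This says that $k(v)/(v-1)\le k(u)/(u-1)$ whenever $u<1<v$. Choosing a number $m$ between these two families of ratios, we get $k(u)\le m(u-1)$ for all $u$.

Let $h$ be admissible. We may assume that it is not affine, so by Lemma~\ref{vanish} every nontrivial positive pair $F$ has $S_h(F)>0$. Let $\rho\coloneqq\sup_F\rho_F\ge0$, so that $\rho(1)=1$. The pairs $F_x$ in \eqref{joint} can be chosen independently, so \eqref{chain} gives
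\[
 \sum_xq(x)\,\rho\big(p(x)/q(x)\big)\le1
\]
for every positive pair. In particular $\rho$ is finite. By the observation, $\rho(t)\le1+\lambda(t-1)$ for some $\lambda$, and $\lambda\in[0,1]$ because $\rho\ge0$. Thus $J_F(t)\le(\lambda t+1-\lambda)S_h(F)$ for all positive $F$. For each fixed $t$, apply the observation again to
\[
 k(u)=h(tu)-h(t)-(\lambda t+1-\lambda)h(u).
\]
This gives \eqref{criterion}.

(ii) Affine functions correspond to $c=0$. Otherwise Theorem~\ref{renyi} applies with $G$ the identity, since $S_h(B_\eps)=o(\eps)$. The function of $R_\lambda$ in \eqref{SR} is concave for $0<\lambda<1$, hence subadditive. For $\lambda\notin[0,1]$ it is strictly convex, hence not subadditive. For $\lambda=0,1$ we have $S_{\eta_\lambda}=R_\lambda$.

(iii) Write $\tilde h=h+A|u-1|$, and suppose that $\tilde h$ satisfies \eqref{criterion}. Since $\tilde h$ is locally Lipschitz, the choices $u=2$ and $u=1/2$ show that $m(t)=O(|t-1|)$ near $1$. Dividing by $u-1$ and letting $u\to1$ from either side, we get
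\begin{align*}
 t\,\tilde h'(t+)&\le(\lambda t+1-\lambda)\,\tilde h'(1+)+m(t),\\
 t\,\tilde h'(t-)&\ge(\lambda t+1-\lambda)\,\tilde h'(1-)+m(t).
\end{align*}
Use the first inequality for $t>1$ and the second for $t<1$. They show that the one-sided derivatives of $h$ are $O(|t-1|)$, so $h(u)=O((u-1)^2)$.

Conversely, assume this bound. Note that $h\ge0$. By convexity $h'(w+)=O(w-1)$ as $w\downarrow1$, and $h'$ is bounded above because $S_h$ is bounded. So there is $C$ with $h'(w+)\le C(1-1/w)$ for all $w\ge1$. For $1\le t\le u$,
\[
 h(tu)-h(u)\le u(t-1)\,C(1-u^{-2})\le2C(t-1)(u-1).
\]
The case $1\le u\le t$ is symmetric, and for $u<1\le t$ convexity gives $h(tu)\le\max(h(t),h(u))$. Hence for $t\ge1$ and all $u>0$,
\[
 h(tu)\le h(t)+\tfrac{t+1}2\,h(u)+2C(t-1)(u-1)_+ .
\]
In the same range, $j(u)\coloneqq(1-u)_+$ satisfies
\[
 j(tu)\le j(u)=j(t)+\tfrac{t+1}2\,j(u)-\tfrac{t-1}2(u-1)_++\tfrac{t-1}2(u-1).
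\]
So for $A\ge2C$ the function $h+2Aj$ satisfies \eqref{criterion} with $\lambda=1/2$, for all $t\ge1$. It differs from $\tilde h$ by a multiple of $u-1$, which only affects $m$.

The function $u\,h(1/u)$ satisfies the same hypotheses as $h$. So for large $A$ the same conclusion holds for $u\,\tilde h(1/u)=u\,h(1/u)+A|u-1|$. Write that inequality at $(1/t,1/u)$, multiply it by $tu$, and use $u\,\tilde h(t)=\tilde h(t)+\tilde h(t)(u-1)$. The result is \eqref{criterion} for $\tilde h$, with $\lambda=1/2$ and $t\le1$.
\end{proof}

\section{Measures of randomness}\label{randomness}

In \cite[Section~4]{perrone}, the \emph{entropy} of a channel $f$ is defined as $H_D(f)\coloneqq D(E_f)$, where
\[
 E_f\coloneqq\big(\cop\circ f,\ (f\otimes f)\circ\cop\big).
\]
This pair compares one duplicated output with two independent outputs.

\subsection{Entropies in the finite case}

For finite channels, write $f\sqsubseteq g$ if
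\[
 \max_x\sum_yf(y|x)\,k\big(f(y|x)\big)\le\max_{x'}\sum_{y'}g(y'|x')\,k\big(g(y'|x')\big)
\]
for every continuous, convex, nonincreasing $k:[0,1]\to\R$. Given $f:X\to Y$ and $g:X\otimes Y\to Z$, their joint channel is $gf\,(y,z|x)=f(y|x)\,g(z|x,y)$.

\begin{theorem}\label{entropies}
A function $H$ from finite channels to $[0,\infty]$ is the entropy of a divergence on $\Fin$ if and only if
\begin{enumerate}
\item $H(\id_I)=0$;
\item $f\sqsubseteq g$ implies $H(f)\le H(g)$;
\item $H(gf)\le H(f)+H(g)$ for all joint channels.
\end{enumerate}
The divergence can be chosen pointwise if and only if moreover $H(f)=\max_xH(f_x)$.
\end{theorem}

\begin{proof}
Value operators preserve the set of $\phi\in\Cv$ with $\phi(0,1)=0$. They can be compared on this set alone, since they commute with adding linear functions. For such $\phi$,
\begin{equation}\label{TE}
 T_{E_f}\phi\,(a,b)=\max_x\sum_y\phi\big(a\,f(y|x),\,b\,f(y|x)^2\big).
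\end{equation}
The right side is $\max_x\sum_yf(y|x)\,k(f(y|x))$ with $k(r)=\phi(a,br)$. This $k$ is continuous and convex, and it is nonincreasing by subadditivity of $\phi$. Conversely, every such $k$ arises at $a=b=1$ from $\phi(a,b)=a\,k(\min(b/a,1))$. Therefore
\[
 f\sqsubseteq g\iff T_{E_f}\le T_{E_g}.
\]
Formula \eqref{TE} also gives $T_{E_{gf}}\le T_{E_f}T_{E_g}$ for joint channels. So the three conditions are necessary, by Theorem~\ref{universal}(i) and Proposition~\ref{comp}(ii).

Suppose that they hold. For arbitrary finite channels $f$ and $g$, the channel $f*g$ of \eqref{star} satisfies $T_{E_{f*g}}=T_{E_f}T_{E_g}$, again by \eqref{TE}. It is the joint of two channels with the same sets of columns as $f$ and $g$. By (ii) and (iii), $H(f*g)\le H(f)+H(g)$. Together with (i) and Proposition~\ref{comp}(i), this shows that
\[
 D(K)\coloneqq\inf\{H(f):T_K\le T_{E_f}\}
\]
is a divergence. By (ii), $D(E_f)=H(f)$.

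If $H(f)=\max_xH(f_x)$, then $D$ is pointwise. Indeed, given a competitor in the infimum for each column of $K$, the channel formed by all their columns is a competitor for $K$. The necessary padding with zeros does not change $H$, by (ii). The converse holds because the columns of $E_f$ are the pairs $E_{f_x}$.
\end{proof}

\subsection{Tsallis entropies from deformed total variation}

The Tsallis entropy of order $\beta\in\R$ is $(1-\sum_xp(x)^\beta)/(\beta-1)$, where the sum is over the support. At $\beta=1$ it is Shannon's entropy. Order two comes from total variation, and Perrone asked whether the other orders come from deformations of it.

\begin{theorem}\label{tsallis}
The Tsallis entropy of order $\beta$ equals $H_D$ on sources, for some divergence $D$ on $\Fin$, if and only if $1\le\beta\le2$. In this range one can take
\[
 d_\beta(p\et q)\coloneqq\sum_{x:\,p(x)>q(x)}p(x)\,\frac{1-\big(q(x)/p(x)\big)^{\beta-1}}{\beta-1},
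\]
understood as a limit at $\beta=1$. These define divergences on $\Fin$ and $\Stoch$, and $d_2=d_T$.

The R\'enyi entropy of order $\beta\in[0,\infty]$ comes from a divergence if and only if $\beta\le2$.
\end{theorem}

\begin{proof}
We have $d_\beta=S_h$ for $h(u)=u\,k(u)$, where $k(u)=(1-u^{1-\beta})_+/(\beta-1)$, or $k(u)=(\ln u)_+$ if $\beta=1$. For $1\le\beta\le2$ the function $h$ is the positive part of a convex function, so it is convex. Moreover $k(tu)\le k(t)+k(u)$. For $\beta>1$ this follows from $(1-ab)_+\le(1-a)_++(1-b)_+$, valid for $a,b\ge0$. Multiplying by $tu$ gives
\[
 h(tu)\le h(t)+t\,h(u)+h(t)(u-1),
\]
which is \eqref{criterion} with $\lambda=1$. So $h$ is admissible. In $d_\beta(E_p)$ only the diagonal contributes, where the two probabilities are $p(x)$ and $p(x)^2$. The result is the Tsallis entropy.

For $\beta<1$ the Tsallis entropy satisfies $H(p\otimes p)=2H(p)+(1-\beta)H(p)^2$, contradicting Theorem~\ref{entropies}(iii).

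For $\beta>2$ take $p=(\frac23,\frac16,\frac16)$ and $p'=(\frac12,\frac12)$. Since $\sum_xp(x)^2=\frac12$, Jensen's inequality gives $\sum_xp(x)k(p(x))\ge k(\frac12)$ for every convex $k$. So $p'\sqsubseteq p$, and every divergence has $H_D(p')\le H_D(p)$. However, $r^{\beta-1}$ is strictly convex, so $\sum_xp(x)^\beta>\sum_xp'(x)^\beta$. The Tsallis and R\'enyi entropies of order $\beta$ are thus strictly smaller at $p$ than at $p'$. So is the R\'enyi entropy of order $\infty$, because $\frac23>\frac12$.

Finally, the R\'enyi entropies of orders in $[0,2]$ come from the R\'enyi divergences of order $2-\beta$, as computed in \cite[Section~4.2.2]{perrone}.
\end{proof}

\subsection{Entropy for nondiscrete distributions}

It is asked in \cite[Section~4.3.1]{perrone} whether entropy can be computed from countable partitions. This holds for every lsc divergence.

\begin{proposition}
Let $D$ be an lsc divergence on $\Stoch$, and let $p$ be a source on a measurable space $X$. Then $H_D(p)=\sup_PH_D(p_P)$, where $p_P$ is the distribution of the cells of $P$. The supremum may be taken over finite or over countable measurable partitions.
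\end{proposition}

\begin{proof}
We have $E_{p_P}\preceq E_p$, which gives one inequality. Every finite measurable partition of $X\times X$ can be approximated, under both measures of $E_p$, by a partition into finite unions of measurable rectangles. Such a partition is coarser than $P\times P$ for some finite $P$. So each finite piece of $E_p$ is a limit of pairs simulated by pairs $E_{p_P}$. Lower semicontinuity and Lemma~\ref{pieces} give the other inequality.
\end{proof}

\subsection{Future work: pointwise divergences without regularity}

On $\Stoch$, Theorem~\ref{main} describes only the lsc divergences. Theorem~\ref{proper} rules out a set of parameters for all the others, but its proof separates divergences by channels with large input spaces, and says nothing about pointwise ones. We have not settled this intermediate case.

\begin{question}
Can the pointwise divergences on $\Stoch$ that are not lower semicontinuous be parametrized by a set?
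\end{question}

\end{document}
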